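# A short proof of the pure pair theorem for long subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott, Seymour and Spirkl proved that if $H_1,H_2$ have branch-length at least $4k+5$, then every $n$-vertex graph with no induced $H_1$ or $\overline{H_2}$ has a pure pair with sides of sizes $\Omega(n)$ and $\Omega(n^{1-1/k})$. This implies Fox's conjecture on pure pairs in perfect graphs. We give a much shorter proof, which also lowers $4k+5$ to $4k+1$. It uses Rödl's theorem and four short elementary lemmas.

## 1. Introduction

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. We say that $G$ *contains* $H$ if $H$ is isomorphic to an induced subgraph of $G$, and that $G$ is *$H$-free* otherwise. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. They form a *pure pair* if they are anticomplete in $G$ or in its complement $\overline G$. A graph has *branch-length* at least $\ell$ if all its cycles have length at least $\ell$, and every two vertices of degree at least three are at distance at least $\ell$.

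**Theorem 1.** *Let $k\ge1$ be an integer, and let $H_1,H_2$ be graphs with branch-length at least $4k+1$. There exists $\varepsilon>0$ such that every $H_1$-free, $\overline{H_2}$-free graph $G$ with $n>1$ vertices has a pure pair $A,B$ with $|A|\ge\varepsilon n$ and $|B|\ge\varepsilon n^{1-1/k}$.*

### Previous results

With $4k+5$ in place of $4k+1$, this is the main theorem of Scott, Seymour and Spirkl [5, 1.9], where $k$ is written $1/c$. Taking $H_1,H_2$ to be odd cycles gives the conjecture of Fox [2] that perfect graphs have pure pairs with both sides of size $n^{1-o(1)}$. The same authors [6] later treated a wider class of excluded graphs, but without a side of linear size. I know of no proof of the full theorem other than the one in [5].

### What is new

The main contribution is the proof. After the reduction to sparse graphs, the proof in [5] has twelve lemmas followed by an inductive assembly. Three ideas shorten it.

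1. **Splitting.** We repeatedly split a set into about $n^{1/k}$ parts and keep the best part. This gives induced paths of prescribed length (Lemma 3), replacing the "pathfinder" [5, 3.1–3.4]. It also gives large sets of small radius (Lemma 5), replacing the expansion lemmas [5, 4.1–4.2].
2. **A two-case induction.** This produces many pairwise anticomplete sets of small radius with a large common neighbourhood (Lemma 6). It replaces the covering sequences and batteries of [5, 5.1–5.3].
3. **Random branch vertices.** All the branch vertices are chosen at once, at random, from that one common neighbourhood. The spiders, lobsters and troupes of [5, 6.1–6.3] are then unnecessary.

We keep several ideas from [5]: the reduction in Section 2, the structure sought in Lemma 6 (called a multicovering there), the plan of joining breadth-first layers by paths of adjustable length, and the use of trimming to keep those paths apart. Growing a connected set until it dominates a prescribed share of another set is a device from [3] and [1].

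The only result we use without proof is Rödl's theorem [4], in its usual maximum-degree form (see [1, 3.1]).

**Rödl's theorem.** *For every graph $H$ and $\eta>0$ there exists $\delta>0$ such that, if $G$ is $H$-free, then $G$ or $\overline G$ has an induced subgraph $G'$ with $|G'|\ge\delta|G|$ and maximum degree at most $\eta|G'|$.*

## 2. Reduction to sparse graphs

Let $N[X]$ be the set of vertices that lie in $X$ or have a neighbour in $X$. We say that $X$ *dominates* these vertices, and we write $N_F(X)=N[X]\cap F$.

**Theorem 2.** *Let $k\ge1$ be an integer, and let $H$ have branch-length at least $4k+1$. There exists $K\ge1$ with the following property. Let $G$ be a graph, $t\ge1$ an integer and $u>0$ a real number, such that $Ku\le|G|\le t^k$ and*

- **(S)** *$|N[\{v\}]|\le u$ for every vertex $v$;*
- **(C)** *every set of at least $u/t$ vertices dominates all but at most $u$ vertices of $G$.*

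*Then $G$ contains $H$.*

**Proof of Theorem 1 from Theorem 2.** Choose $K$ that works for both $H_1$ and $H_2$. Take $\delta$ from Rödl's theorem for $H_1$ and $\eta=1/(2K)$, and put $\varepsilon=\delta/(2K)$. If $\varepsilon n\le1$, then two distinct singletons form the required pair.

Otherwise, Rödl's theorem gives $G'$ with $|G'|\ge\delta n>2K$. Put
$$u=|G'|/K>2,\qquad t=\lceil|G'|^{1/k}\rceil\le2n^{1/k}.$$
The maximum degree of $G'$ is at most $u/2$, so $G'$ satisfies (S). Since $G'$ is $H_1$-free or $H_2$-free, it fails (C). Thus $G'$ has anticomplete sets $A,B$ with $|A|>u\ge\varepsilon n$ and $|B|\ge u/t\ge\varepsilon n^{1-1/k}$. They form a pure pair in $G$. ∎

From now on, $G$ satisfies (S), (C) and $|G|\le t^k$. We use two operations.

**Splitting.** For $j\ge1$, a set of size at most $t^j$ can be split into $t$ parts, possibly empty, each of size at most $t^{j-1}$.

**Trimming.** Suppose that $|N_F(S)|\ge x>0$. Order $S$ in any way, and let $S'$ be the shortest initial segment with $|N_F(S')|\ge x$. By (S),
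$$x\le|N_F(S')|\le x+u.$$

## 3. Paths of prescribed length

**Lemma 3.** *Let $\ell\ge3$ be an integer, let $P,Q$ be anticomplete, and let $F$ be disjoint from both. If $|N_F(P)|,|N_F(Q)|\ge8^{k\ell}u$, then there is an induced path of length $\ell$ with one end in $P$, the other end in $Q$, and interior in $F$.*

**Proof.** We use induction on $\ell$. Put $y=2\cdot8^{k(\ell-1)}u$, so that $4^ky\le8^{k\ell}u$. Let $j\ge0$ be the least integer for which some $S\subseteq P$ satisfies
$$|S|\le t^j\quad\text{and}\quad|N_F(S)|\ge4^jy,$$
and fix such an $S$. The set $P$ shows that $j$ exists and $j\le k$. Since $y>u$, (S) gives $j\ge1$. Put $z=4^{j-1}y\ge y$.

Trim $Q$ to a set $Q'$ with $2z\le|N_F(Q')|\le3z$. As $|N_F(S)|\ge4z$, at least $z\ge u$ vertices of $N_F(S)$ lie outside $N_F(Q')$. Split $S$ into $t$ parts of size at most $t^{j-1}$. For some part $P'$, the set
$$X=N_F(P')\setminus N_F(Q')$$
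has at least $u/t$ vertices. By the minimality of $j$ we have $|N_F(P')|<z$, so the set
$$Y=N_F(Q')\setminus N_F(P')$$
has at least $z\ge y$ vertices.

Now $X,Q'$ are anticomplete, and $Y$ is disjoint from both. Moreover $N_Y(Q')=Y$, and (C) gives
$$|N_Y(X)|\ge y-u\ge8^{k(\ell-1)}u.$$
Hence there is an induced path of length $\ell-1$ from $X$ to $Q'$ with interior in $Y$. For $\ell>3$ this is the inductive hypothesis, and for $\ell=3$ any vertex of $N_Y(X)$ serves as the middle vertex.

The end of this path in $X$ has a neighbour in $P'$, and $P'$ is anticomplete to $Y\cup Q'$. Adding that neighbour gives the required path. ∎

**Lemma 4.** *Let $q\ge1$, and let $\ell_1,\dots,\ell_q\ge3$ be integers with sum at most $h$. Let $P_1,\dots,P_{2q}$ be pairwise anticomplete sets, each disjoint from and dominating a set $F$ with $|F|\ge8^{kh+q+1}u$. Then there are pairwise anticomplete induced paths $R_1,\dots,R_q$, where $R_e$ has length $\ell_e$, one end in $P_{2e-1}$, the other end in $P_{2e}$, and interior in $F$.*

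**Proof.** For $1\le e\le q$, put $x_e=|F|/8^e\ge8^{kh+1}u$. Trim $P_{2e-1}$ and $P_{2e}$ so that each dominates between $x_e$ and $2x_e$ vertices of $F$, and keep the same names for the trimmed sets.

We choose the paths in order. Suppose that $R_1,\dots,R_{e-1}$ have been chosen; together they have at most $2h$ vertices. Obtain $F_e$ from $F$ by deleting every vertex dominated by one of these paths or by some $P_i$ with $i>2e$. The number of deleted vertices is at most
$$2hu+4\sum_{f>e}x_f\le\frac{x_e}8+\frac{4x_e}7<\frac{7x_e}8.$$
So $P_{2e-1}$ and $P_{2e}$ each dominate at least $x_e/8\ge8^{kh}u$ vertices of $F_e$. Lemma 3 gives $R_e$ with interior in $F_e$.

Let $e<f$. The interior of $R_f$ is anticomplete to $R_e$, by the definition of $F_f$. The ends of $R_f$ are anticomplete to the interior of $R_e$, by the definition of $F_e$, and to the ends of $R_e$, by hypothesis. ∎

## 4. Hubs with a common neighbourhood

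A *hub* is a set $T\subseteq V(G)$ with a *root* $r\in T$, such that every vertex of $T$ is within distance $k-1$ of $r$ in $G[T]$. When trimming a hub we order it by distance from the root in $G[T]$, so that the result is again a hub.

**Lemma 5.** *Every set $W$ with $|W|\ge2u$ includes a hub with at least $u/t$ vertices.*

**Proof.** For $S\subseteq W$, let $D_j(S)$ be the set of vertices within distance $j$ of $S$ in $G[W]$. For $j=0,\dots,k-1$ we find $S_j\subseteq W$ with
$$|S_j|\le t^{k-1-j}\quad\text{and}\quad|D_j(S_j)|\ge u/t.$$
For $S_0$, split $W$ into $t$ parts of size at most $t^{k-1}$ and take the largest. Given $S_j$ with $j<k-1$, apply (C) to $D_j(S_j)$. This gives $|D_{j+1}(S_j)|\ge|W|-u\ge u$. Split $S_j$ into $t$ parts of size at most $t^{k-2-j}$. One of them, $S_{j+1}$, has $|D_{j+1}(S_{j+1})|\ge u/t$.

Finally, $S_{k-1}$ is a single vertex, and $D_{k-1}(S_{k-1})$ is the required hub. ∎

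Define $\gamma_0=1$ and $\gamma_{d+1}=\gamma_d^2/3$. In particular, $\gamma_d\le3^{-d}$.

**Lemma 6.** *Let $d\ge0$ be an integer. Every set $W$ with $\gamma_d|W|\ge u$ includes $d$ pairwise anticomplete hubs such that at least $\gamma_d|W|$ vertices of $W$ are dominated by all of them, and at least $\gamma_d|W|$ vertices of $W$ are dominated by none of them.*

**Proof.** For $d=0$, take the empty family. Assume the result for $d$, and suppose that $w:=\gamma_{d+1}|W|\ge u$. We use the inductive hypothesis twice.

First apply it to $W$, obtaining a family $\mathcal T$ of $d$ hubs. Let $B$ and $Z$ be the sets of vertices of $W$ dominated by all and by none of them, respectively. Then
$$|B|,|Z|\ge\gamma_d|W|=3w/\gamma_d\ge(d+2)w.$$
Since $\gamma_d|Z|\ge3w$, we may next apply it to $Z$. This gives a family $\mathcal T'$ of $d$ hubs in $Z$, with corresponding sets $B',Z'\subseteq Z$, each of size at least $3w$.

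By Lemma 5 and (C), some hub in $Z'$ dominates at least $3w-u\ge w$ vertices of $B'$. Trim it to a hub $T$ with $w\le|N_{B'}(T)|\le2w$. Then $\mathcal U=\mathcal T'\cup\{T\}$ consists of $d+1$ pairwise anticomplete hubs in $Z$, and at least $w$ vertices of $W$ are dominated by all of them. If at least $w$ vertices of $B$ are dominated by none of them, then $\mathcal U$ is the required family.

Otherwise, since $|B|\ge(d+2)w$, some $T^*\in\mathcal U$ dominates at least $w$ vertices of $B$. Also, $T^*$ fails to dominate at least $w$ vertices of $Z$: those of $Z'$ if $T^*\in\mathcal T'$, and those of $B'\setminus N[T]$ if $T^*=T$. As $T^*\subseteq Z$, it is anticomplete to every member of $\mathcal T$. So $\mathcal T\cup\{T^*\}$ is the required family. ∎

## 5. Proof of Theorem 2

**Preparing $H$.** We may replace $H$ by a graph that contains it. Add a new component consisting of one edge, and then attach a new pendant path of length $4k+1$ at every vertex of degree one. Call the vertices whose degree is not two *nodes*, and also designate one node in each component that is a cycle.

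The edges of $H$ now decompose into *branches*. Each branch is a path between two nodes, or a cycle through one node, and contains no other node. Every branch has length at least $4k+1$. Indeed, a branch with an end of degree one includes an added path, and for every other branch this follows from the branch-length hypothesis.

Number the nodes $1,\dots,m$. Let the branches have lengths $\ell_1,\dots,\ell_q$, with sum $h$, and put $d=2q\ge2$. Let $\nu(2e-1)$ and $\nu(2e)$ be the nodes at the ends of the $e$th branch; they are equal if it is a cycle. Define
$$K=\frac2{\gamma_d}\max\Big\{m(m+1)(dk+1),\ (2k)^d\,8^{kh+q+1}\Big\},$$
and suppose that $|G|\ge Ku$.

**Step 1: choosing the nodes.** By Lemma 6 there are pairwise anticomplete hubs $T_1,\dots,T_d$ that all dominate a set $B$ with $|B|\ge\gamma_dKu$. Since $d\ge2$ and the hubs are anticomplete, $B$ is disjoint from every hub.

For each $b\in B$ and each $i$, fix a path $M_i(b)$ of length at most $k$ from $b$ to the root of $T_i$, with all vertices except $b$ in $T_i$. Let $U(b)$ be the union of the vertex sets of these $d$ paths. By (S), $|N[U(b)]|\le(dk+1)u$.

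Choose $a_0,a_1,\dots,a_m\in B$ independently and uniformly at random. With probability at least $1-m(m+1)(dk+1)u/|B|\ge1/2$, we have
$$a_r\notin N[U(a_s)]\quad\text{for all distinct }r,s\in\{0,\dots,m\}.\tag{$*$}$$
We can therefore fix $a_1,\dots,a_m$ so that $(*)$ holds for every $a_0$ in some set $B'\subseteq B$ with $|B'|\ge|B|/2$. Put $A=\{a_1,\dots,a_m\}$. Since $a_s\in U(a_s)$, the set $A$ consists of $m$ distinct, pairwise nonadjacent vertices, and is anticomplete to $B'$.

**Step 2: fixing the distances.** For $1\le i\le d$, let $G_i$ be the subgraph induced by $a_{\nu(i)}$ together with the vertices of $T_i$ that have no neighbour in $A\setminus\{a_{\nu(i)}\}$. For $b\in B'$, let $s_i(b)$ be the least distance in $G_i$ from $a_{\nu(i)}$ to a neighbour of $b$.

By $(*)$, the paths $M_i(a_{\nu(i)})$ and $M_i(b)-b$ both lie in $G_i$. They have lengths at most $k$ and $k-1$, and both contain the root of $T_i$. Since $b$ is not adjacent to $a_{\nu(i)}$, it follows that
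$$1\le s_i(b)\le2k-1.$$
By the pigeonhole principle, there is a set $F\subseteq B'$ on which each $s_i(b)$ takes a constant value $s_i$, with
$$|F|\ge|B'|/(2k)^d\ge8^{kh+q+1}u.$$
Let $P_i\subseteq T_i$ be the set of vertices at distance exactly $s_i$ from $a_{\nu(i)}$ in $G_i$. Then $P_i$ dominates $F$, and no vertex of $G_i$ closer to $a_{\nu(i)}$ has a neighbour in $F$.

**Step 3: joining up.** For each $e$,
$$\ell_e-s_{2e-1}-s_{2e}\ge(4k+1)-2(2k-1)=3.$$
So Lemma 4 gives pairwise anticomplete induced paths $R_1,\dots,R_q$ with interiors in $F$, where $R_e$ has length $\ell_e-s_{2e-1}-s_{2e}$ and ends $p_{2e-1}\in P_{2e-1}$ and $p_{2e}\in P_{2e}$.

Let $L_i$ be a shortest path in $G_i$ from $a_{\nu(i)}$ to $p_i$; it has length $s_i$. Then $L_{2e-1}\cup R_e\cup L_{2e}$ is a path of length $\ell_e$ between $a_{\nu(2e-1)}$ and $a_{\nu(2e)}$, or a cycle of that length if these vertices are equal. The sets $A,F,T_1,\dots,T_d$ are pairwise disjoint, so these paths and cycles, together with $A$, form a subgraph isomorphic to $H$.

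This subgraph is induced, for the following reasons.

- The set $A$ is stable and anticomplete to $F$.
- Each $L_i$ is induced, and $V(L_i)\setminus A$ has no neighbour in $A\setminus\{a_{\nu(i)}\}$, by the definition of $G_i$.
- The sets $V(L_i)\setminus A$ lie in different hubs, so they are pairwise anticomplete.
- The only vertex of $L_i$ with a neighbour in $F$ is $p_i$, by Step 2.
- The paths $R_e$ are induced and pairwise anticomplete.

Thus $G$ contains $H$. This proves Theorem 2, and hence Theorem 1. ∎
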